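\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Totally odd clique subdivisions]{On the chromatic number forcing \\ a totally odd clique subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A subdivision of a graph is totally odd if every edge is replaced by a path of odd length. Thomassen showed in 1983 that every graph of sufficiently large chromatic number contains a totally odd subdivision of $K_t$, and Kawarabayashi showed that chromatic number $O(t^2)$ is enough.

We prove that the correct order of magnitude is $t^2/\log t$. This strengthens the recent solution of a conjecture of Fox, Lee, and Sudakov [arXiv:2612.15250], which gives the same bound with no condition on the lengths of the paths.
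\end{abstract}
\maketitle

\section{Introduction}

A \emph{subdivision} of a graph is obtained by replacing its edges with internally disjoint paths, called \emph{branching paths}. It is \emph{totally odd} if all branching paths have odd length. Haj\'os conjectured that chromatic number $t$ forces a subdivision of $K_t$. This was disproved by Catlin~\cite{Catlin}, and Erd\H{o}s and Fajtlowicz~\cite{EF} showed that there are graphs of chromatic number $\Omega(t^2/\log t)$ with no subdivision of $K_t$. In the other direction, Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS} showed that average degree $O(t^2)$ forces one.

Unlike average degree, chromatic number also gives control of parity. Zang~\cite{Zang} and Thomassen~\cite{Thomassen2001} proved Toft's conjecture that chromatic number $4$ forces a totally odd subdivision of $K_4$. For larger cliques, we have the following.

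\begin{theorem}[Thomassen~\cite{Thomassen1983}]\label{thm:thomassen}
Prescribe a residue $r_e$ modulo $q_e$ for each edge $e$ of $K_t$. Then every graph of sufficiently large chromatic number contains a subdivision of $K_t$ in which the lengths of the branching paths have the prescribed residues.
\end{theorem}

Following work of Aboulker et al.~\cite{Aboulker}, Steiner~\cite{Steiner} extended Theorem~\ref{thm:thomassen} to digraphs. Kwon and Lian~\cite{KL} extended it further to prescribed sets of arcs, and asked for polynomial bounds. In this paper, we consider the classical case of totally odd subdivisions in graphs, and determine the optimal bound up to a constant factor.

Two earlier results are closest to ours. Kawarabayashi~\cite{Kawarabayashi} proved that graphs with no totally odd subdivision of $K_t$ are $79t^2/4$-colorable, which to our knowledge is the best previous bound. Without the parity condition, the logarithmic gap was closed very recently, as conjectured by Fox, Lee, and Sudakov~\cite{FLS}.

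\begin{theorem}[\cite{Recent}]\label{thm:recent}
Every graph with no subdivision of $K_t$ is $O(t^2/\log t)$-colorable.
\end{theorem}

We show that the parity condition costs only a constant factor.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for every integer $t\ge 2$, every graph with no totally odd subdivision of $K_t$ has chromatic number at most $Ct^2/\log t$.
\end{theorem}

By the examples of Erd\H{o}s and Fajtlowicz, this is best possible apart from the value of $C$. The proof does not use Theorem~\ref{thm:recent}. However, we claim no priority for those steps of Sections~\ref{sec:thin} and~\ref{sec:small} that do not involve parity, as they may overlap with~\cite{Recent}.

Our argument is specific to undirected graphs and to the modulus $2$. We ask whether chromatic number $O_q(t^2/\log t)$ forces a subdivision of $K_t$ with all lengths congruent to $1$ modulo $q$, and whether dichromatic number $O(t^2/\log t)$ forces a subdivision of the complete digraph on $t$ vertices.

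We outline the proof. There are two difficulties. The graphs in Theorem~\ref{thm:main} include all bipartite graphs, so they can have arbitrarily large degrees and clique subdivisions. Also, the number of paths whose parity we must control is larger than the number of colors. The usual tools for parity delete a set of order $t^2$ vertices, and we cannot give each of these vertices its own color.

We first treat graphs with at most $t^{2.1}$ vertices. Here we can remove all large independent sets using few colors. After that, every large set spans an edge, which can be used to change the parity of a path. It follows that the graph has no dense minor and no dense bipartite subgraph with very unequal sides. We show that such a graph splits into two parts, each consisting of small clusters joined by a sparse set of edges. A cluster is colored by repeatedly taking a maximum independent set.

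For a general graph, we extend a coloring of a small boundary set, alternating between two palettes. Arbitrarily many vertices may have many neighbors in the boundary. The main step is to show that after deleting a small set, every non-bipartite block contains few such vertices. This reduces the problem to well-linked sets. Applying this reduction twice, we reach sets that either are close to bipartite or split into small clusters.

Section~\ref{sec:prelim} contains definitions and known results. We prove the cluster decomposition in Section~\ref{sec:thin}, color small graphs in Section~\ref{sec:small}, and prove Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are natural unless a base is shown. We write $v(G)$, $e(G)$, and $\alpha(G)$ for the number of vertices, the number of edges, and the independence number of $G$. We write $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. A \emph{block} is a maximal connected subgraph with no cut vertex. In a non-bipartite block, any two distinct vertices are joined by paths of both parities.

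A graph is \emph{$d$-sparse} if $e(H)\le d\,v(H)$ for every subgraph $H$. It is \emph{$m$-thin} if all of its minors have average degree at most $m$. A set $Y\subseteq V(G)$ is \emph{$s$-well-linked} in $G$ if for all $A,B\subseteq Y$ with $|A|=|B|\le s$, there are $|A|$ disjoint $(A,B)$-paths in $G$. A path may consist of a single vertex.

From now on, $t$ is sufficiently large in terms of all fixed constants, and
\[k:=\lceil t^2/\log t\rceil.\]
A graph is \emph{$t$-free} if it contains no totally odd subdivision of $K_t$.

Let $\chi_j(G)$ be the least $K$ such that, whenever at most $j$ colors are forbidden at each vertex, $G$ has a proper coloring from $\{1,\ldots,K\}$ in which no vertex receives a forbidden color. Thus $\chi_0=\chi$. The parameter $\chi_j$ is monotone under subgraphs and subadditive over vertex partitions. It is at most $2j+2$ for bipartite graphs, and at most $j+\Delta+1$ for graphs of maximum degree $\Delta$. By coloring one block at a time, $\chi_j(G)$ is at most the maximum of $\chi_{j+1}(B)$ over the blocks $B$ of $G$.

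A class of graphs depending on $t$ is \emph{cheap} if for every positive integer $a$ there is $C$ such that, for all large $t$, every graph $G$ in the class satisfies $\chi_{ak}(G)\le Ck$. We will prove that the $t$-free graphs are cheap. We use the following known results.

\begin{theorem}\label{thm:tools}
The following statements hold.
\begin{enumerate}
\item\label{t:link} Every graph of average degree at least $4s$ has an $s$-connected subgraph~\cite{Mader}. In a $10s$-connected graph, any $s$ disjoint pairs of vertices can be joined by disjoint paths~\cite{TW}.
\item\label{t:kt} Every graph with no $K_h$-minor is $O(h\sqrt{\log h})$-thin~\cite{Kostochka,Thomason}.
\item\label{t:grid} Every graph with no $g\times g$ grid minor has treewidth at most $g^{O(1)}$~\cite{CC}.
\item\label{t:two} Every graph of treewidth at most $\tau\ge1$ and maximum degree at most $\Delta\ge1$ has a vertex partition into two parts, each inducing components of size $O(\tau\Delta)$~\cite{ADOV,Wood}.
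\item\label{t:lean} For every positive integer $s$, every graph has a tree-decomposition in which adjacent bags share fewer than $s$ vertices and every bag is $s$-well-linked (an $s$-lean tree-decomposition~\cite{CDHH,Weissauer}).
\item\label{t:haxell} Let $(G_i:i\in I)$ be a finite family of graphs. Suppose that for every nonempty $J\subseteq I$, every vertex cover of $\bigcup_{i\in J}G_i$ has more than $3(|J|-1)$ vertices. Then there are pairwise disjoint edges $e_i\in E(G_i)$ for $i\in I$~\cite{Haxell}.
\end{enumerate}
\end{theorem}

A \emph{$K_h$-model} consists of $h$ disjoint trees and one connecting edge between every two of them. It is \emph{odd} if its vertices can be $2$-colored so that the edges of the trees are bichromatic and the connecting edges are monochromatic.

\begin{theorem}[Geelen, Gerards, Reed, Seymour, and Vetta~\cite{GGRSV}]\label{thm:ggrsv}
Let $G$ be a graph.
\begin{enumerate}
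\item\label{g:paths} If $S\subseteq V(G)$ and $G$ has at most $\nu$ disjoint odd paths with both ends in $S$, then some set of at most $2\nu$ vertices meets all such paths.
\item\label{g:minor} For every $\ell\ge2$ there is $h=\Theta(\ell\sqrt{\log \ell})$, independent of $G$, with the following property. If $G$ has a $K_h$-model but no odd $K_\ell$-model, then there is a set $X$ of fewer than $8\ell$ vertices such that some bipartite block of $G-X$ meets every tree of the given model that is disjoint from $X$.
\end{enumerate}
\end{theorem}

We also need a standard form of dependent random choice.

\begin{lemma}\label{lem:drc}
Let $0<p<1$ and let $\ell$ be a positive integer. Suppose that a bipartite graph with nonempty sides $S$ and $N$ has at least $p|S||N|$ edges. Then $S$ has a subset of size at least $\frac p2|S|^{1-1/\ell}$ in which every two vertices have at least $p^{\ell+1}|N|$ common neighbors.
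\end{lemma}
\begin{proof}
Let $r\ge0$ be the least integer with $p^r\le |S|^{-1/\ell}$, and take the common neighborhood in $S$ of $r$ independent uniformly random vertices of $N$. By convexity, its expected size is at least $p^r|S|$. The expected number of its pairs with fewer than $p^{\ell+1}|N|$ common neighbors is at most $\frac12|S|^2p^{(\ell+1)r}\le\frac12p^r|S|$. Delete one vertex from each such pair.
\end{proof}

\section{Lemmas on graphs with no dense minor}\label{sec:thin}

Let $d$ be an integer with $10\le d\le m\le D$. A graph is \emph{$(m,d,D)$-tame} if it is $m$-thin and, for every set $P$ of at most $m$ vertices, at most $D$ vertices outside $P$ have at least $d/8$ neighbors in $P$. This property is inherited by subgraphs. In this section, we reduce the coloring of a tame graph to the coloring of its small subgraphs.

We first remove the large degrees. The argument is a variant of the light edge lemma of Ossona de Mendez, Oum, and Wood~\cite{OOW}.

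\begin{lemma}\label{lem:degree}
Every $(m,d,D)$-tame graph is the union of a $d$-sparse graph and a graph of maximum degree at most $\Delta:=12mD/d$.
\end{lemma}
\begin{proof}
We claim that every subgraph $H$ of minimum degree at least $d$ has an edge whose ends both have degree at most $\Delta$ in $H$. Given the claim, repeatedly delete a vertex of degree less than $d$ or such an edge. The edges removed by the first operation form a $d$-sparse graph, and the others form a graph of maximum degree at most $\Delta$.

Suppose that $H$ is a counterexample to the claim. Let $A$ be its set of vertices of degree greater than $\Delta$, and let $B:=V(H)\setminus A$. Then $B$ is independent and $\Delta|A|<m\,v(H)$. For $b\in B$, fix a set $N_b\subseteq A$ of $d$ neighbors of $b$.

We build a graph $J$ on $A$, starting with no edges and considering the vertices $b\in B$ in turn. If some $a\in N_b$ is non-adjacent in $J$ to at least $d/2$ other vertices of $N_b$, we join one such $a$ to all of them. Otherwise, we call $b$ \emph{idle}. The new edges can be obtained by contracting $ab$, so $J$ is a minor of $H$. Thus at most $m|A|/d$ vertices of $B$ are not idle, and $J$ has an orientation with all out-degrees at most $m$.

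If $b$ is idle, then $N_b$ spans at least $d(d-1)/4$ edges of $J$. Hence at least $d/10$ vertices $a\in N_b$ have at least $d/8$ out-neighbors in $N_b$. By tameness applied to its out-neighborhood, each $a$ occurs in this way for at most $D$ vertices $b$. Therefore
\[v(H)\le |A|\left(1+\frac md+\frac{10D}{d}\right)\le\frac{\Delta|A|}{m},\]
a contradiction.
\end{proof}

Next, we show that if all small sets expand, then contracting random walks gives a dense minor. Random walks were used to build minors by Krivelevich and Sudakov~\cite{KrS}. The estimate on the walk is the usual spectral profile argument~\cite{GMT}.

\begin{lemma}\label{lem:cut}
Let $Q\ge10^4$ be an integer and let $m\ge Q^{80}$. Let $G$ be a nonempty $m$-thin graph of maximum degree at most $Qm$. Then there is a nonempty set $X$ of at most $Q^{80}m$ vertices with $e(X,V(G)\setminus X)\le (m/Q)|X|$.

Consequently, $V(G)$ has a partition into parts of size at most $Q^{80}m$ with at most $(m/Q)v(G)$ edges between different parts.
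\end{lemma}
\begin{proof}
The second statement follows by repeatedly removing $X$. Suppose that the first fails. Put $n:=v(G)$, $\delta:=m/Q$, and $M:=Q^{80}m$. Then $n>M$, all degrees exceed $\delta$, and
\begin{equation}\label{eq:expand}
e(X,V(G)\setminus X)\ge Q^{-2}\sum_{v\in X}\deg(v)\qquad\text{whenever }|X|\le M.
\end{equation}
Let $\lambda:=Q^5$. A \emph{leg} from $z$ is a random sequence $z=v_0,v_1,\ldots,v_{\lambda-1}$. The first step moves to a uniformly random neighbor. Each later step does so with probability $1/2$, and otherwise stays in place. We call $v_{\lambda-1}$ the \emph{foot}. We claim that for all vertices $y$ and $z$,
\begin{equation}\label{eq:foot}
\Pr(\text{the foot of a leg from $z$ is adjacent to $y$})\le Q^{-38}.
\end{equation}

For a function $f$ on $V(G)$, put $\|f\|^2:=\sum_v\deg(v)f(v)^2$ and $\mathcal E(f):=\sum_{uv\in E(G)}(f(u)-f(v))^2$. Let $f_i(v):=\Pr(v_i=v)/\deg(v)$ for $i\ge1$. Then $\|f_1\|^2\le\delta^{-2}$. The transition operator $W$ taking $f_i$ to $f_{i+1}$ is self-adjoint for the corresponding inner product and has eigenvalues in $[0,1]$, so
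\[\|f_{i+1}\|^2\le\langle f_i,Wf_i\rangle=\|f_i\|^2-\tfrac12\mathcal E(f_i).\]
Let $\theta:=1/(\delta M)$ and $g:=\max(f_i-\theta,0)$. Since $\sum_v\deg(v)f_i(v)=1$, the support of $g$ has at most $M$ vertices and $\|g\|^2\ge\|f_i\|^2-2\theta$. Applying \eqref{eq:expand} to the level sets of $g^2$ and then the Cauchy--Schwarz inequality, we get
\[Q^{-2}\|g\|^2\le\sum_{uv\in E(G)}|g(u)^2-g(v)^2|\le\sqrt{2\mathcal E(g)}\,\|g\|.\]
As $\mathcal E(f_i)\ge\mathcal E(g)$, we have $\|f_{i+1}\|^2\le(1-Q^{-4}/8)\|f_i\|^2$ whenever $\|f_i\|^2\ge4\theta$. Since $\delta^{-2}/\theta=Q^{81}$ and $\lambda-2\ge 648Q^4\log Q$, it follows that $\|f_{\lambda-1}\|^2\le4\theta$. By the Cauchy--Schwarz inequality, the probability in \eqref{eq:foot} is at most $2Qm\sqrt\theta\le Q^{-38}$, as claimed.

Let $\pi(v):=\deg(v)/(2e(G))$, so $\pi(v)\le Q^2/n$. Both kinds of step are reversible with respect to $\pi$. A \emph{spider} consists of a center with distribution $\pi$ and $s:=Q^{17}$ independent legs from it. Take $N:=\lfloor n/Q^{30}\rfloor$ independent spiders. A leg is \emph{clean} if it meets no other spider. By contracting the union of the clean legs of each spider and deleting all other vertices, we obtain a minor $J$ with at most $N$ vertices.

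Two legs of different spiders \emph{touch} if their feet are adjacent. For two given legs, this has probability at least $\delta^2/(Qmn)=m/(Q^3n)$. Condition on their feet being given adjacent vertices, and consider the following three events.
\begin{itemize}
\item One of the two legs meets a third spider. This has probability at most $Ns\lambda\cdot2\lambda Q^2/n\le2/Q$.
\item The two spiders meet. By reversibility, we may generate them one step at a time, starting from the two feet. Each move lands on an exposed vertex of the other spider with probability at most $s\lambda/\delta$. So this event has probability at most $2(s\lambda)^2/\delta\le1/Q$.
\item Another pair of legs of these two spiders touch. Given the centers, the remaining legs are independent and unaffected by the conditioning. By \eqref{eq:foot}, this event has probability at most $s^2Q^{-38}\le1/Q$.
\end{itemize}
With probability at least $1/2$, none of these occurs. Distinct touching pairs for which none occurs give distinct edges of $J$. Thus, for some outcome, $J$ has average degree at least
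\[(N-1)s^2\cdot\frac{m}{2Q^3n}\ge\frac{Qm}{4}>m,\]
a contradiction.
\end{proof}

Lemma~\ref{lem:cut} bounds only the total number of edges between the parts, and these edges may still form a dense subgraph. We can avoid this after splitting the graph in two.

\begin{proposition}\label{prop:clusters}
There is an absolute constant $c\ge80$ with the following property. Let $Q\ge10^4$ be an integer, let $m\ge Q^c$, and let $G$ be an $m$-thin graph of maximum degree at most $Qm$. Then there are a $(3m/Q)$-sparse subgraph $F$ and a partition $(V_1,V_2)$ of $V(G)$ such that for $i\in\{1,2\}$, every component of $G[V_i]-E(F)$ has at most $Q^cm$ vertices.
\end{proposition}
\begin{proof}
The exponents written $O(1)$ in this proof are absolute, and we choose $c$ large compared with them. Put
\[M:=Q^{80}m,\qquad \kappa:=m/Q^{83},\qquad \omega:=Q^{84},\qquad \sigma:=\kappa/(8\omega),\qquad\Lambda:=6M/\kappa.\]
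A \emph{piece} is a subgraph $H$ with $2\le v(H)\le M$ such that $e_H(A,B)\ge\kappa\min(|A|,|B|)$ for every partition $(A,B)$ of $V(H)$. A piece has minimum degree at least $\kappa$. It has no separator $Z$ with $|Z|<\kappa$, since the smaller side $A$ would send at most $|A||Z|$ edges to the other vertices. So, after deleting at most $\kappa/2$ vertices from a piece, we have a connected graph of minimum degree at least $\kappa/2$. Shortest paths in that graph have at most $\Lambda$ vertices, because every vertex has at most three neighbors on such a path.

We observe that every subgraph $G'$ with $e(G')>(2m/Q)v(G')$ contains a piece. By Lemma~\ref{lem:cut}, it has a nonempty subgraph $H$ with $v(H)\le M$ and $e(H)\ge(m/Q)v(H)$. In particular,
\[e(H)\ge\frac{m}{2Q}v(H)+\frac{v(H)^2}{2Q^{81}}.\]
Replace $H$ with a minimal nonempty subgraph satisfying this inequality. Then $v(H)>m/Q$ and $e_H(A,B)\ge Q^{-81}|A||B|$ for every partition, so $H$ is a piece.

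Let $\mathcal H$ be a maximal family of edge-disjoint pieces. The edges outside these pieces form a $(2m/Q)$-sparse graph, and every vertex lies in at most $\omega$ members of $\mathcal H$.

\smallskip
\emph{Ordering the pieces.} We claim that there is $r=Q^{O(1)}$ with the following property. Every nonempty $\mathcal F\subseteq\mathcal H$ has a member $H$ and a subfamily $\mathcal I$ of size at most $r$ such that at most $\sigma$ vertices of $H$ lie in members of $\mathcal F\setminus\mathcal I$.

Let $\eta:=\sigma/(2\omega M)$. Apply Lemma~\ref{lem:cut} to the union of $\mathcal F$, with $\lceil m/(\eta\kappa)\rceil$ in place of $Q$. We obtain a nonempty set $X$ of at most $Q^{O(1)}m$ vertices that is left by at most $\eta\kappa|X|$ edges of this union. Let $\mathcal I$ consist of the members with at least half of their vertices in $X$. Then $|\mathcal I|\le2\omega|X|/\kappa\le Q^{O(1)}$.

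Let $W$ be the union of the sets $V(H)\setminus X$ for $H\in\mathcal I$ and $V(H)\cap X$ for $H\in\mathcal F\setminus\mathcal I$. Since the members are edge-disjoint pieces, $|W|\le\eta|X|$. No vertex of $X\setminus W$ lies in a member of $\mathcal F\setminus\mathcal I$, so $|\mathcal I|\ge|X|/(2M)$. Hence some $H\in\mathcal I$ has at most $\omega|W|/|\mathcal I|\le\sigma$ vertices in $W$. Its other vertices lie in $X\setminus W$, which proves the claim.

Choosing the last member first, order $\mathcal H$ as $H_1,H_2,\ldots$ so that $H_i$ satisfies the claim for $\{H_1,\ldots,H_i\}$. Let $C_i$ be the set of vertices of $H_i$ that lie in no earlier member. All but $\sigma$ vertices of each $H_i$ are covered by at most $r$ of the sets $C_j$.

Put $\mu:=\sigma/r$. Let $R$ be the graph on the indices in which $j<i$ are adjacent if $|V(H_i)\cap C_j|\ge\mu$. Its maximum degree is at most $\Delta:=\omega M/\mu=Q^{O(1)}$. Let $B_i$ be the set of vertices of $H_i$ that lie in some $C_j$ with $j<i$ and $ij\notin E(R)$, and let $H_i':=H_i-B_i$. Then $|B_i|\le2\sigma$. If $ij\in E(R)$, then $H_i'$ and $H_j'$ share at least $\mu$ vertices. If $H_i'$ and $H_j'$ meet, then $i$ and $j$ have distance at most $2$ in $R$.

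Let $F$ consist of the edges that lie in no $H_i'$. If we orient each edge of $H_i$ meeting $B_i$ towards an end in $B_i$, then all out-degrees are at most $2\sigma\omega\le m/Q$. Thus $F$ is $(3m/Q)$-sparse.

\smallskip
\emph{Bounding the treewidth of $R$.} Suppose that $R$ has a $g\times g$ grid minor. Then $R$ has $g$ disjoint connected subgraphs called rows, and $g$ disjoint connected subgraphs called columns, such that row $a$ and column $b$ share an index $x_{ab}$. Put
\[\nu:=\left\lfloor\frac{\mu}{4(\Delta+1)^3\Lambda}\right\rfloor\ge\frac{m}{Q^{O(1)}}.\]
We construct a minor of $G$ with $\nu$ branch sets for each row and each column. Every vertex that we select will be charged to an index $i$ such that it lies in $H_i'$, and each index will be charged at most $2\nu(\Delta+1)\Lambda$ times. Hence every $H_i'$ contains at most $\mu/2$ selected vertices at all times. Since $2\sigma+\mu/2\le\kappa/2$, the properties of pieces noted above remain available.

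First, for each $(a,b)$, select two disjoint sets $A_{ab},A'_{ab}$ of $\nu$ new vertices in $H'_{x_{ab}}$, with at least $\kappa\nu^2/(2M)$ edges between them. A random choice gives this many in expectation. Assign the vertices of $A_{ab}$ bijectively to the branch sets of row $a$, and those of $A'_{ab}$ to the branch sets of column $b$.

Now make the branch sets connected, one at a time. Take a spanning tree of the corresponding row or column, and for each of its edges $ij$ select a new vertex in $H_i'\cap H_j'$. For each index $i$ in the tree, at most $\Delta+1$ vertices have been specified for this branch set at $i$ or at its incident edges. Join them by shortest paths in $H_i'$ that avoid the vertices of all other branch sets. This respects the bound on the charges.

The resulting minor has $2g\nu$ vertices and at least $g^2\kappa\nu^2/(2M)$ edges. As $G$ is $m$-thin, $g\le Q^{O(1)}$. By Theorem~\ref{thm:tools}\eqref{t:grid}, $R$ has treewidth at most $Q^{O(1)}$.

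\smallskip
By adding to each bag its neighbors in $R$, we see that the square $R^2$ also has treewidth at most $Q^{O(1)}$. Theorem~\ref{thm:tools}\eqref{t:two} splits $R^2$ into two parts with components of size at most $Q^{O(1)}$. Put each $C_i$ in $V_1$ or $V_2$ according to the part containing $i$. Put the remaining vertices, which are isolated in $G-E(F)$, in $V_1$. Every edge outside $F$ joins sets $C_i$ and $C_j$ whose indices have distance at most $2$ in $R$, so the partition is as required.
\end{proof}

We deduce the statement on colorings that we need.

\begin{corollary}\label{cor:tame}
Let $G$ be $(m,d,D)$-tame, let $Q:=\lceil12D/d\rceil$, and let $\rho$ be a positive integer. Suppose that $Q\ge10^4$, $m\ge Q^c$, $k>4d$, and $k(k/(4d))^\rho\ge Q^cm$. If $\chi_{j+2k}(H)\le K$ for all subgraphs $H$ with at most $Q^cm$ vertices, then $\chi_j(G)\le2(\rho+1)K$.
\end{corollary}
\begin{proof}
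By Lemma~\ref{lem:degree} and Proposition~\ref{prop:clusters}, it suffices to show that $\chi_j(G')\le(\rho+1)K$ for a subgraph $G'$ of the following form. Its vertices are partitioned into \emph{clusters} of size at most $Q^cm$, and the edges between clusters form a $2d$-sparse graph.

We remove the vertices of $G'$ in batches. At any time, the \emph{level} of a cluster is the least $i\ge0$ such that at most $k(k/(4d))^i$ of its vertices remain. By sparsity, the remaining vertices of some nonempty cluster have on average at most $4d$ remaining neighbors in other clusters. Remove those with at most $k$ such neighbors, and label this batch with the level of the cluster before the removal. At most a $4d/k$ fraction of the cluster survives. So each cluster has at most one batch with each positive label.

Use a separate palette of $K$ colors for each label $0,\ldots,\rho$, and color the batches in reverse order. When a batch is colored, each of its vertices has at most $2k$ neighbors already colored from the same palette: at most $k$ in other clusters, and, if the label is $0$, at most $k$ in its own. So the coloring can be extended.
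\end{proof}

\section{Lemmas on small graphs}\label{sec:small}

In this section, we prove that the $t$-free graphs with at most $t^{2.1}$ vertices are cheap. Call such a graph \emph{reduced} if its independence number is less than $t^{1.1}$. In a reduced graph, any $t^{1.1}$ common neighbors of two vertices span an edge, and so give a path of length three between them.

\begin{lemma}\label{lem:reduced}
Let $d$ be an integer with $t^{1.9}\le d\le t^2$. Every reduced graph is $(200t^2,d,D)$-tame for $D:=2t^2(1600t^2/d)^4$.
\end{lemma}
\begin{proof}
Suppose that there is a minor of average degree greater than $200t^2$, and hence one of minimum degree greater than $100t^2$. At most $t^2$ of its branch sets have more than $t^{0.1}$ vertices. After deleting them, Theorem~\ref{thm:tools}\eqref{t:link} gives a $24t^2$-connected minor $J$ whose branch sets have at most $t^{0.1}$ vertices.

We choose $t$ vertices, and a matching of size $t-1$ in the neighborhood of each, so that all $t(2t-1)$ chosen vertices lie in distinct branch sets of $J$. This can be done greedily. Indeed, an unused branch set is adjacent to at least $22t^2$ unused branch sets, so one of its vertices has neighbors in at least $t^{1.9}$ of them. Choose one neighbor in each. These neighbors span a matching of size $t-1$, since the graph is reduced.

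For each pair $b,b'$ of the $t$ vertices, reserve an edge $xy$ of the matching at $b$ and an edge $x'y'$ of the matching at $b'$. Delete from $J$ the $t^2$ branch sets containing the vertices of the form $b$ or $y$. By Theorem~\ref{thm:tools}\eqref{t:link}, all pairs $x,x'$ can be joined by disjoint paths within the remaining branch sets. For each pair, one of $bx\cdots x'b'$ and $byx\cdots x'b'$ is odd. This contradicts $t$-freeness.

Now let $|P|\le200t^2$, and suppose that more than $D$ vertices outside $P$ have at least $d/8$ neighbors in $P$. Apply Lemma~\ref{lem:drc} with $S=P$, $p=d/(1600t^2)$, and $\ell=3$. We obtain $t$ vertices of $P$, every two of which have at least $2t^2$ common neighbors outside $P$. We can greedily join all pairs by internally disjoint paths of length three, a contradiction.
\end{proof}

The next lemma finds many vertices whose neighborhoods almost lie in one set of size $O(t^2)$. It uses an energy increment in the manner of Frieze and Kannan~\cite{FK}.

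\begin{lemma}\label{lem:common}
There is an absolute constant $c_0>0$ such that the following holds for $f:=(\log t)^{c_0}$ and every fixed $a$. Let $G$ be a reduced graph with $n\le t^2(\log t)^a$ vertices, and let $A\subseteq V(G)$ satisfy $|A|\ge\max(k,n/f)$. Then there are $T\subseteq A$ and $N\subseteq V(G)$ such that $|T|\ge t^{1.9}$, $|N|\le20t^2$, and every vertex of $T$ has at most $t^2/f$ neighbors outside $N$.
\end{lemma}
\begin{proof}
All exponents written $O(1)$ are independent of $a$ and $c_0$. Apply Lemmas~\ref{lem:reduced} and~\ref{lem:degree} with $d:=\lfloor t^2/(32f^2)\rfloor$. Then apply Lemma~\ref{lem:cut}, with $Q:=\lceil12D/d\rceil$, to the subgraph of bounded degree. We obtain a partition of $V(G)$ into parts of size at most $Lt^2$, where $2\le L\le f^{O(1)}$, with at most $2dn\le t^2n/(16f^2)$ edges between parts. By merging parts of size less than $t^2$, we may assume that there are at most $(\log t)^a+1$ parts.

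At most $n/(2f)\le|A|/2$ vertices have more than $t^2/(4f)$ neighbors outside their own part. So some part contains a set $T_0\subseteq A$ of $\lceil t^{1.99}\rceil$ vertices that do not. Let $X$ be this part with $T_0$ removed. Every vertex of $T_0$ has at most $t^2/(2f)$ neighbors outside $X$.

If half of the vertices of $T_0$ have at most $t^2/(2f)$ neighbors in $X$, we take $N=\emptyset$. Otherwise, put $p:=1/(2fL)$ and $\zeta:=p^{102}$. Lemma~\ref{lem:drc} with $\ell=100$ gives $T_1\subseteq T_0$ of size at least $t^{1.95}$ in which every two vertices have at least $\zeta t^2$ common neighbors in $X$.

Put $\xi:=\zeta/40$. For a nonempty $S\subseteq T_1$, let $q_S\in[0,1]^X$ have coordinates $|N_G(u)\cap S|/|S|$. Suppose that $S'\subseteq S$ satisfies $|S'|=\gamma|S|$ with $\gamma\ge\xi$, and $\|q_{S'}-q_S\|_2>\xi\sqrt{|X|}$. Let $S'':=S\setminus S'$. Since $q_{S'}-q_S=(1-\gamma)(q_{S'}-q_{S''})$, we have $1-\gamma\ge\xi$. Moreover,
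\[\gamma\|q_{S'}\|_2^2+(1-\gamma)\|q_{S''}\|_2^2\ge\|q_S\|_2^2+\gamma\|q_{S'}-q_S\|_2^2\ge\|q_S\|_2^2+\xi^3|X|.\]
So we can increase $\|q_S\|_2^2$ by at least $\xi^3|X|$ while keeping at least a $\xi$ fraction of $S$. Starting from $T_1$, this process stops after at most $\xi^{-3}$ steps, at a set $T_2$. Choose $c_0$ so small that $\xi^{-3}\log(1/\xi)=o(\log t)$. Then $|T_2|\ge t^{1.94}$.

Write $q_u$ for the coordinates of $q_{T_2}$. For every $y\in[0,1]^X$, all but at most $\xi|T_2|$ vertices $v\in T_2$ satisfy
\begin{equation}\label{eq:regular}
\sum_{u\in X\cap N_G(v)}y_u\ge\sum_{u\in X}y_uq_u-\xi|X|.
\end{equation}
Otherwise, by the Cauchy--Schwarz inequality, the exceptions would allow another step.

Let $N:=\{u\in X:q_u\ge p/2\}$. On average, a vertex of $T_2$ has at most $p|X|/2\le t^2/(4f)$ neighbors in $X\setminus N$. So at least half of them have at most $t^2/(2f)$ such neighbors, and we let $T$ consist of these. It remains to show that $|N|\le20t^2$. Suppose not.

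For $v,v'\in T_2$, let $s(v,v')$ be the sum of $q_u^{-2}$ over their common neighbors $u\in N$. Call the pair \emph{bad} if $s(v,v')<10t^2$. Apply \eqref{eq:regular} first with $y_u=p/(2q_u)$ on $N$. Then, for each $v$, apply it with $y_u=p^2/(2q_u)^2$ on $N\cap N_G(v)$. In both cases $y$ is zero elsewhere. We find that all but at most $2\xi|T_2|^2$ ordered pairs satisfy
\[s(v,v')\ge|N|-8\xi|X|/p^2\ge10t^2.\]
Choose a random set $B\subseteq T_2$ of size $t$. By the Markov and Chernoff inequalities, with positive probability $B$ has at most $2\xi t^2$ bad unordered pairs and every $u\in N$ has at most $2q_ut$ neighbors in $B$. Fix such a set.

Each pair in $B$ now distributes weight $1$ over its common neighbors in $X$. A bad pair does so uniformly. Any other pair $v,v'$ gives weight $q_u^{-2}/s(v,v')$ to each common neighbor $u\in N$. A vertex receives at most $2\xi/\zeta=1/20$ from the bad pairs. A vertex $u\in N$ receives at most $2q_u^2t^2/(10q_u^2t^2)=1/5$ from the other pairs. So every vertex receives at most $1/4$ in total. Also, every individual weight is at most $t^{-1.9}$.

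For each pair, consider the graph induced by its common neighbors in $X$. A vertex cover of this graph misses fewer than $t^{1.1}$ of its vertices, and so receives weight at least $3/4$ from the pair. Thus a vertex cover of the union of $j$ of these graphs has at least $3j$ vertices. By Theorem~\ref{thm:tools}\eqref{t:haxell}, we can choose disjoint edges, one from each graph. As $B\cap X=\emptyset$, they join all pairs of $B$ by internally disjoint paths of length three, a contradiction.
\end{proof}

We now color the clusters. The exchange argument below goes back to Erd\H{o}s and Szemer\'edi~\cite{ES}. Its combination with dependent random choice and an almost complete set of branch vertices is due to Fox, Lee, and Sudakov~\cite{FLS}.

\begin{lemma}\label{lem:polylog}
For every positive integer $a$, every reduced graph $G$ with at most $t^2(\log t)^a$ vertices satisfies $\chi_{ak}(G)=O_a(k)$.
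\end{lemma}
\begin{proof}
Fix the forbidden colors. For each color $i$ in turn, let $I_i$ be a maximum independent set among the uncolored vertices at which $i$ is allowed, and give it color $i$. Put $b:=2+a/c_0$, and fix an integer $K>\max(10^4,10a,420(22b+6))$. A \emph{round} consists of $Kk$ consecutive colors. Let $U$ and $A$ be the sets of uncolored vertices before and after a round.

We claim that $|A|<\max(k,|U|/f)$, with $f$ as in Lemma~\ref{lem:common}. Given the claim, fewer than $k$ vertices remain after $O_a(1)$ rounds, and another $(a+1)k$ colors finish the coloring.

Suppose that the claim fails, and apply Lemma~\ref{lem:common} to $G[U]$ to obtain $T$ and $N$. A vertex of $T$ has a neighbor in $I_i$ for every color $i$ of the round that is allowed at it. So its degree in $G[U]$ is between $k$ and $21t^2$. Choose $d\in[k,21t^2]$ and $T_1\subseteq T$ with $|T_1|\ge t^{1.89}$ such that the vertices of $T_1$ have degrees in $(d/2,d]$ in $G[U]$. Put $\beta:=42t^2/d$, so $2\le\beta\le42\log t$.

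Choose $v\in T_1$ and a color $i$ of the round independently and uniformly. The color $i$ is forbidden at $v$ with probability at most $1/10$. By Markov's inequality, each of the following fails with probability at most $1/10$:
\begin{align*}
|N_G(v)\cap I_i|&\le\frac{420\log t}{K\beta},& |I_i\cap N|&\le\frac{200\log t}{K},\\
|N_G(v)\cap (I_i\setminus N)|&\le\frac{\log t}{f},& |I_i|&\le(\log t)^{a+1}.
\end{align*}
Fix $i$ so that all five conditions hold for at least half of $T_1$. For these vertices, the number of possible sets $N_G(v)\cap I_i$ is at most
\[2^{200(\log t)/K}\big((\log t)^{a+1}+1\big)^{(\log t)/f}\le t^{0.03}.\]
So a set $T_2$ of at least $t^{1.8}$ of them have the same neighborhood in $I_i$. Within $I_i$, this neighborhood can be replaced with any independent subset of $T_2$. Since $I_i$ is maximum,
\begin{equation}\label{eq:alpha}
\alpha(G[T_2])\le\frac{420\log t}{K\beta}.
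\end{equation}

If $d\ge4t^2/f$, then every vertex of $T_2$ has at least $d/4$ neighbors in $N$, and we put $N':=N$. Otherwise $\beta>f$, so $|U|\le t^2\beta^{a/c_0}$, and we put $N':=U$. In both cases $|N'|\ge t^2/\beta$, and every vertex of $T_2$ has at least $\beta^{-b}|N'|$ neighbors in $N'$. Apply Lemma~\ref{lem:drc} with $\ell=10$ to disjoint copies of $T_2$ and $N'$. We obtain $T_3\subseteq T_2$ of size at least $t^{1.5}$ in which every two vertices have at least $4\delta t^2$ common neighbors, where $\delta:=\beta^{-11b-3}$.

Every $t$ vertices of $T_3$ include more than $\delta t^2$ non-adjacent pairs. Otherwise, since $4\delta t^2-2\delta t^2-t\ge t^{1.1}$, we could greedily join the non-adjacent pairs by paths of length three and obtain a totally odd subdivision of $K_t$. By averaging, every $S\subseteq T_3$ with $|S|\ge t$ has a vertex that is non-adjacent to at least $\delta|S|$ other vertices of $S$. Repeatedly choosing such a vertex and passing to its non-neighbors gives an independent set of size at least
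\[\frac{\log t}{2\log(1/\delta)}\ge\frac{\log t}{(22b+6)\beta}.\]
This contradicts \eqref{eq:alpha}.
\end{proof}

\begin{proposition}\label{prop:small}
The $t$-free graphs with at most $t^{2.1}$ vertices are cheap.
\end{proposition}
\begin{proof}
For a reduced graph, apply Lemma~\ref{lem:reduced} with $d:=\lfloor k/\log t\rfloor$, and then Corollary~\ref{cor:tame}. Here $Q=(\log t)^{O(1)}$, and we can take $\rho=O(1)$. So the reduced graphs are cheap by Lemma~\ref{lem:polylog}.

For the general case, suppose that at most $ak$ colors are forbidden at each vertex. Use $2ak+3t$ colors by the greedy rule in the proof of Lemma~\ref{lem:polylog}. Suppose that an independent set $I$ of size at least $t^{1.1}$ remains uncolored. At least $3t$ of the colors are allowed on at least half of $I$, and each of them was given to at least $t^{1.1}/2$ vertices. This is impossible, so the uncolored graph is reduced.
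\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first study the vertices that have many neighbors in a small set $P$. Odd paths between them give a totally odd subdivision with branch vertices in $P$, provided that the two ends of each path have many common neighbors in $P$.

\begin{lemma}\label{lem:similar}
For every $0<\delta\le0.01$ there is $\varepsilon=\varepsilon(\delta)\in(0,\delta)$ with the following property. Let $G$ be $t$-free, and let $P\subseteq V(G)$ satisfy $|P|\le t^{2+\varepsilon}$. Let $S$ be the set of vertices outside $P$ with at least $t^{2-\varepsilon}$ neighbors in $P$. Call two vertices of $S$ \emph{similar} if they have at least $t^{-\delta/4}|P|$ common neighbors in $P$. Then
\begin{enumerate}
\item\label{s:many} every $I\subseteq S$ with $|I|\le t^3$ contains at least $t^{-\delta}|I|$ pairwise similar vertices, and
\item\label{s:few} every family of disjoint odd paths with similar ends in $G-P$ has fewer than $t^{2+\delta}$ members.
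\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell:=\lceil6/\delta\rceil$ and $\varepsilon:=\delta/(8\ell+8)$. We may assume that $S\ne\emptyset$, so $|P|\ge t^{2-\varepsilon}$. Lemma~\ref{lem:drc}, applied to $I$ and $P$ with $p=t^{-2\varepsilon}$, gives \eqref{s:many}.

Suppose that \eqref{s:few} fails. Form a bipartite graph by joining a vertex of $P$ to a path if it is adjacent to both ends. Lemma~\ref{lem:drc}, with $p=t^{-\delta/4}$ and with $3$ in place of $\ell$, gives $t$ vertices of $P$, every two of which are joined to at least $t^2$ common paths. Assigning distinct paths to the pairs gives a totally odd subdivision of $K_t$.
\end{proof}

A set $X$ is a \emph{guard} for $Y$ in $G$ if every non-bipartite block of $G-X$ contains at most $|X|+1$ vertices of $Y$.

\begin{lemma}\label{lem:guard}
Let $S,X,Y\subseteq V(G)$, where $Y$ is $(|X|+2)$-well-linked. Suppose that $G$ has $2|X|+3$ disjoint $(S,Y)$-paths, and that $G-X$ has no odd path with both ends in $S$. Then $X$ is a guard for $Y$.
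\end{lemma}
\begin{proof}
Let $B$ be a non-bipartite block of $G-X$. Two disjoint $(S,V(B))$-paths in $G-X$ could be joined within $B$ to form an odd path. So, by Menger's theorem, a set $X'$ of at most $|X|+1$ vertices meets all $(S,V(B))$-paths in $G$. At least $|X|+2$ vertices of $Y$ can be reached from $S$ in $G-X'$. If $B$ contained $|X|+2$ vertices of $Y$, then well-linkedness would give a path in $G-X'$ from one of the reachable vertices to $B$, a contradiction.
\end{proof}

Put $\varepsilon_1:=\varepsilon(0.01)$ and $w:=\lfloor t^{2+\varepsilon_1}/3\rfloor$. The following is the main lemma of this section. Similarity is not transitive, so we cannot simply apply Theorem~\ref{thm:ggrsv}\eqref{g:paths} to a few classes of similar vertices. Instead, we repeatedly halve the number of disjoint paths.

\begin{lemma}\label{lem:heavy}
Let $G$ be $t$-free and let $P\subseteq V(G)$ satisfy $|P|\le3w$. There is a set $Z\subseteq V(G)\setminus P$ with $|Z|\le t^{2.03}$ such that every non-bipartite block of $G-P-Z$ has at most $t$ vertices with at least $k$ neighbors in $P$.
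\end{lemma}
\begin{proof}
Use the notation of Lemma~\ref{lem:similar} with $\delta=0.01$. For a subgraph $H$ of $G-P$, let $\nu(H)$ be the maximum number of disjoint odd paths with similar ends in $H$. Call a block $B$ \emph{bad} if it is non-bipartite and $\nu(B)\ge1$. By Lemma~\ref{lem:similar}\eqref{s:many}, a non-bipartite block with more than $t$ vertices of $S$ contains two similar vertices, and so is bad. Also, $\nu(G-P)<t^{2+\delta}$.

It therefore suffices to prove the following by induction on $\nu:=\nu(H)$. If $\nu\ge1$, then there is a set of at most $15t^\delta\nu\log_2(2\nu)$ vertices whose deletion from $H$ leaves no bad block. When $\nu=0$, no deletion is needed.

Let $s:=\lceil7t^\delta\nu\rceil\le t^3$, and take a tree-decomposition of $H$ as in Theorem~\ref{thm:tools}\eqref{t:lean}. Each edge of the tree defines two disjoint subgraphs of $H$, namely its two sides with their common vertices removed. At most one of them has $\nu$-value greater than $\nu/2$. Orient the edge towards that side if it exists, and arbitrarily otherwise. The bag $Y$ at a sink is $s$-well-linked in $H$, and every component of $H-Y$ has $\nu$-value at most $\nu/2$.

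We find a set $X$ with $|X|\le s$ such that every bad block of $H-X$ has at most $2\nu+1$ vertices in $Y$. If some set of fewer than $s$ vertices meets all $(S,Y)$-paths in $H$, we take it as $X$, and then the bad blocks avoid $Y$. Otherwise, $H$ has $s$ disjoint $(S,Y)$-paths. Their initial vertices include a set $S'$ of at least $7\nu$ pairwise similar vertices. By Theorem~\ref{thm:ggrsv}\eqref{g:paths}, some set $X$ of at most $2\nu$ vertices meets all odd paths of $H$ with both ends in $S'$. Since $7\nu\ge2|X|+3$, Lemma~\ref{lem:guard} shows that $X$ is as required.

Root each component of $H-X$ at a vertex. For a block $B$, let $r_B$ be its vertex closest to the root. The sets $V(B)\setminus\{r_B\}$ are pairwise disjoint. Let $R:=\{r_B:B\text{ is bad}\}$, and choose one corresponding bad block for each vertex of $R$. Two chosen blocks can meet only if one is the parent of the other in the rooted block structure. So the chosen blocks split into two families of disjoint blocks, and $|R|\le2\nu$.

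The graphs $B-R$, for bad blocks $B$, are pairwise disjoint. Thus at most one of them has $\nu$-value greater than $\nu/2$. If there is one, we also delete its at most $2\nu+1$ vertices in $Y$, and replace it with the resulting components. Together with $X$ and $R$, we have deleted at most $s+4\nu+1\le15t^\delta\nu$ vertices. Every remaining bad block lies in one of a family of disjoint subgraphs $H_1,H_2,\ldots$, where $\nu(H_i)\le\nu/2$ and $\sum_i\nu(H_i)\le\nu$. Applying the induction hypothesis to each $H_i$ costs at most $15t^\delta\nu\log_2\nu$ further vertices. This proves the lemma.
\end{proof}

We use Lemma~\ref{lem:heavy} to reduce the problem to well-linked sets. The alternation of palettes is modeled on the construction of tree-partitions in~\cite{DO,Wood}, with Lemma~\ref{lem:heavy} taking the place of a bound on the maximum degree.

\begin{proposition}\label{prop:linked}
Let $\mathcal G$ be a class of $t$-free graphs. Suppose that the graphs $G[Y]$, where $G\in\mathcal G$ and $Y$ is $w$-well-linked in $G$, are cheap. Then $\mathcal G$ is cheap.
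\end{proposition}
\begin{proof}
Let $G\in\mathcal G$, with at most $ak$ forbidden colors at each vertex. Fix a rooted tree-decomposition $(\mathcal T,(V_x))$ of $G$ as in Theorem~\ref{thm:tools}\eqref{t:lean}, with $s=w$. The \emph{top} of a vertex is the node closest to the root whose bag contains it. By the hypothesis and Proposition~\ref{prop:small}, there is $K=O_a(k)$ such that $\chi_{(a+2)k}(H)\le K$ for every subgraph $H$ that is bipartite, lies in a bag, or has at most $t^{2.1}$ vertices. Take two disjoint palettes, each consisting of three groups of $K$ colors.

We prove the following by induction on $|U|$, where all colorings are proper and avoid the forbidden colors. The case $P=\emptyset$ and $U=V(G)$ gives the proposition.
\begin{quote}
Let $P$ and $U$ be disjoint vertex sets with $|P|\le3w$. Suppose that $G[P]$ is colored, and that there is a palette from which every vertex of $U$ sees at most $k$ colors on its neighbors in $P$. Then the coloring extends to $G[P\cup U]$.
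\end{quote}
Call this palette \emph{current}. Let $S$ be the set of vertices of $U$ with at least $k$ neighbors in $P$. Apply Lemma~\ref{lem:heavy} to $G[P\cup U]$, and color the resulting set $Z$ from the first group of the current palette.

We now color the blocks of $G[U\setminus Z]$ one at a time, moving away from a root in each component. When we reach a block $B$, at most one of its vertices is colored; call it $r$ if it exists. The colored neighbors of the other vertices of $B$ lie in $P\cup Z\cup\{r\}$. So these vertices see at most $k+1$ colors from the second and third groups of the current palette. If $B$ is bipartite, we color its remaining vertices from the second group.

Suppose that $B$ is not bipartite. Let $W$ consist of $P\cup Z\cup(S\cap V(B))$, the vertex $r$, and one uncolored vertex of $B$. Then $|W|\le t^{2.04}$. Repeatedly choose a lowest node of $\mathcal T$ whose remaining subtree contains the tops of more than $w$ vertices of $W$, and remove that subtree. Let $M$ be the closure of the set of chosen nodes under taking lowest common ancestors. Then $|M|\le2|W|/w$. Each component of $\mathcal T-M$ has at most two neighbors in $M$ and contains the tops of at most $w$ vertices of $W$.

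Let $Y:=W\cup\bigcup_{x\in M}V_x$. The vertices of a component of $G-Y$ occur only in bags of one component $\mathcal T'$ of $\mathcal T-M$. Each of their neighbors in $Y$ either is a vertex of $W$ with top in $\mathcal T'$, or lies in both bags of an edge between $\mathcal T'$ and $M$. Hence every component of $G-Y$ has at most $3w$ neighbors in $Y$.

Let $Y_0$ consist of $W$ and, for each $x\in M$, the vertices of $V_x$ whose top is not $x$. Then $|Y_0|\le|W|+w|M|\le t^{2.1}$. Every vertex of $Y\setminus Y_0$ has its top in $M$. Two adjacent such vertices have the same top, since both belong to the bag at the lower of their tops. So each component of $G[Y\setminus Y_0]$ lies in a bag. We color the uncolored vertices of $B$ in $Y_0$ from the second group of the current palette, and those in $Y\setminus Y_0$ from the third.

Let $U'$ be the vertex set of a component of $B-Y$, and let $P'$ be the set of its colored neighbors in $P\cup U$. Then $|U'|<|U|$. Also $P'\subseteq Y$, so $|P'|\le3w$. A vertex of $U'$ is not in $S$, and it sees colors of the other palette only on $P\cup\{r\}$. Thus it sees at most $k$ of them. By the induction hypothesis, the coloring extends to $U'$. Doing this for every component finishes the coloring of $B$.
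\end{proof}

We apply Proposition~\ref{prop:linked} twice. The first application is to graphs with no large odd clique model.

\begin{proposition}\label{prop:noodd}
The $t$-free graphs with no odd $K_{3t^2}$-model are cheap.
\end{proposition}
\begin{proof}
Let $G$ be such a graph and let $Y$ be $w$-well-linked in $G$. By Proposition~\ref{prop:linked}, it suffices to show that the graphs $G[Y]$ are cheap. If $Y$ has a guard $X$ with $|X|\le w-2$, then every block of $G[Y\setminus X]$ is bipartite or has at most $w$ vertices. In this case we apply Proposition~\ref{prop:small} to $G[X]$ and to the non-bipartite blocks. So assume that $Y$ has no such guard.

With $c$ as in Proposition~\ref{prop:clusters}, put $\delta:=\min(\varepsilon_1/2,1/(100c))$ and $\varepsilon:=\varepsilon(\delta)$. We claim that $G[Y]$ is $(m,d,D)$-tame for
\[m:=t^2(\log t)^2,\qquad d:=8\lceil t^{2-\varepsilon}\rceil,\qquad D:=\lceil7t^{2+2\delta}\rceil.\]

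Suppose that $G[Y]$ is not $m$-thin. By Theorem~\ref{thm:tools}\eqref{t:kt}, it contains a $K_h$-model, where $h$ is given by Theorem~\ref{thm:ggrsv}\eqref{g:minor} for $\ell=3t^2$. So there are a set $X$ with $|X|<24t^2$ and a bipartite block of $G-X$ containing at least $h-|X|\ge|X|+2$ vertices of $Y$. If another block contained $|X|+2$ vertices of $Y$, then well-linkedness would give two disjoint paths between these two blocks in $G-X$, which is impossible. Thus $X$ is a guard, a contradiction.

Next, suppose that $P\subseteq Y$, $|P|\le m$, and $D$ vertices of $Y\setminus P$ have at least $d/8$ neighbors in $P$. By Lemma~\ref{lem:similar}\eqref{s:many}, they include a set $S'$ of at least $7t^{2+\delta}$ pairwise similar vertices. By Lemma~\ref{lem:similar}\eqref{s:few} and Theorem~\ref{thm:ggrsv}\eqref{g:paths}, there is a set $X\supseteq P$ with $|X|\le3t^{2+\delta}\le w-2$ that meets all odd paths of $G$ with both ends in $S'$. Since $S'\subseteq Y$, Lemma~\ref{lem:guard} shows that $X$ is a guard, again a contradiction. This proves the claim.

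Now $Q=\lceil12D/d\rceil\le t^{4\delta}$, so $Q^c\le m$ and $Q^cm\le t^{2.1}$. Also $k/(4d)\ge t^{\varepsilon/2}$. The result follows from Proposition~\ref{prop:small} and Corollary~\ref{cor:tame} with $\rho=\lceil1/\varepsilon\rceil$.
\end{proof}

For the second application, we link branch vertices through an odd clique model. The contraction argument is a version of the linkage lemma of Robertson and Seymour~\cite{RS}.

\begin{lemma}\label{lem:oddmodel}
Let $Y$ be $t^2$-well-linked in $G$. If $G[Y]$ contains $t$ disjoint stars with $t-1$ leaves each, and also contains an odd $K_{3t^2}$-model, then $G$ is not $t$-free.
\end{lemma}
\begin{proof}
Let $Z$ be the set of the $t^2$ vertices of the stars. A \emph{separation} is a pair $(A,B)$ of vertex sets covering the graph with no edge between $A\setminus B$ and $B\setminus A$, and its \emph{order} is $|A\cap B|$. Call it \emph{admissible} if $Z\subseteq A$ and some tree of the model lies in $B\setminus A$. In that case, every tree avoiding $A\cap B$ lies in $B\setminus A$. By well-linkedness, every admissible separation has order at least $t^2$.

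Contract edges of the trees as long as this last property is preserved, replacing $Z$ with its image. The vertices of $Z$ stay distinct, because the separation with $A=Z$ and $B$ the whole vertex set is admissible. In the final graph, choose an admissible separation $(A,B)$ of order $t^2$ with $B\setminus A$ minimal.

Suppose that a tree in $B\setminus A$ has an edge. As we cannot contract this edge, there is an admissible separation $(A',B')$ of order $t^2$ with both of its ends in $A'\cap B'$. Some tree avoids both $A\cap B$ and $A'\cap B'$, so $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ are admissible. Their orders sum to $2t^2$, so both have order $t^2$. The second contradicts the choice of $(A,B)$.

Thus at least $2t^2$ trees have been contracted to single vertices outside $Z$. By Menger's theorem, there are $t^2$ disjoint paths from $Z$ to the set of these vertices, since a smaller separator would give an admissible separation of order less than $t^2$. Undo the contractions. We obtain a family of at least $2t^2$ trees of the model, and disjoint paths from the vertices of $Z$ to distinct trees of the family. Each path meets the family only in its last vertex.

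For each pair of centers of stars, reserve one leaf of each of the two stars, and one tree of the family that meets no path. The paths from the two leaves end in two trees. We can join their ends using the connecting edge between these trees, or through the reserved tree. The two routes have one and two monochromatic edges, respectively, so their lengths have different parities. Choosing the appropriate route for every pair gives a totally odd subdivision of $K_t$.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t$ be large, let $G$ be $t$-free, and let $Y$ be $w$-well-linked in $G$. Take a maximal family of disjoint stars with $t-1$ leaves in $G[Y]$. If it has fewer than $t$ members, then deleting fewer than $t^2$ vertices from $G[Y]$ leaves a graph of maximum degree less than $t$. Such graphs $G[Y]$ are cheap by Proposition~\ref{prop:small}. Otherwise, $G[Y]$ has no odd $K_{3t^2}$-model by Lemma~\ref{lem:oddmodel}, and such graphs are cheap by Proposition~\ref{prop:noodd}.

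By Proposition~\ref{prop:linked}, the $t$-free graphs are cheap. In particular, they have chromatic number $O(t^2/\log t)$ for all $t\ge t_0$, for some absolute constant $t_0$. For $2\le t<t_0$, every $t$-free graph is $t_0$-free, so it is enough to increase $C$.
\end{proof}

Solving for $t$, we obtain the totally odd version of the conjecture of Fox, Lee, and Sudakov. It is optimal up to the constant by~\cite{EF}.

\begin{corollary}
There is a constant $\gamma>0$ such that every graph of chromatic number $r\ge2$ contains a totally odd subdivision of a complete graph on at least $\gamma\sqrt{r\log r}$ vertices.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Aboulker}
P.~Aboulker, N.~Cohen, F.~Havet, W.~Lochet, P.~F.~S. Moura, and S.~Thomass\'e.
\newblock Subdivisions in digraphs of large out-degree or large dichromatic number.
\newblock {\em Electron. J. Combin.}, 26(3):P3.19, 2019.

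\bibitem{ADOV}
N.~Alon, G.~Ding, B.~Oporowski, and D.~Vertigan.
\newblock Partitioning into graphs with only small components.
\newblock {\em J. Combin. Theory Ser. B}, 87:231--243, 2003.

\bibitem{BT}
B.~Bollob\'as and A.~Thomason.
\newblock Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs.
\newblock {\em European J. Combin.}, 19:883--887, 1998.

\bibitem{CDHH}
J.~Carmesin, R.~Diestel, M.~Hamann, and F.~Hundertmark.
\newblock $k$-Blocks: a connectivity invariant for graphs.
\newblock {\em SIAM J. Discrete Math.}, 28:1876--1891, 2014.

\bibitem{Catlin}
P.~A. Catlin.
\newblock Haj\'os' graph-coloring conjecture: variations and counterexamples.
\newblock {\em J. Combin. Theory Ser. B}, 26:268--274, 1979.

\bibitem{CC}
C.~Chekuri and J.~Chuzhoy.
\newblock Polynomial bounds for the grid-minor theorem.
\newblock {\em J. ACM}, 63(5):40, 2016.

\bibitem{Recent}
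{\em Chromatic number of graphs excluding a subdivision of a complete graph}.
\newblock arXiv:2612.15250, 2026.

\bibitem{DO}
G.~Ding and B.~Oporowski.
\newblock Some results on tree decomposition of graphs.
\newblock {\em J. Graph Theory}, 20:481--499, 1995.

\bibitem{EF}
P.~Erd\H{o}s and S.~Fajtlowicz.
\newblock On the conjecture of Haj\'os.
\newblock {\em Combinatorica}, 1:141--143, 1981.

\bibitem{ES}
P.~Erd\H{o}s and E.~Szemer\'edi.
\newblock On a Ramsey type theorem.
\newblock {\em Period. Math. Hungar.}, 2:295--299, 1972.

\bibitem{FLS}
J.~Fox, C.~Lee, and B.~Sudakov.
\newblock Chromatic number, clique subdivisions, and the conjectures of Haj\'os and Erd\H{o}s--Fajtlowicz.
\newblock {\em Combinatorica}, 33:181--197, 2013.

\bibitem{FK}
A.~Frieze and R.~Kannan.
\newblock Quick approximation to matrices and applications.
\newblock {\em Combinatorica}, 19:175--220, 1999.

\bibitem{GGRSV}
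J.~Geelen, B.~Gerards, B.~Reed, P.~Seymour, and A.~Vetta.
\newblock On the odd-minor variant of Hadwiger's conjecture.
\newblock {\em J. Combin. Theory Ser. B}, 99:20--29, 2009.

\bibitem{GMT}
S.~Goel, R.~Montenegro, and P.~Tetali.
\newblock Mixing time bounds via the spectral profile.
\newblock {\em Electron. J. Probab.}, 11:1--26, 2006.

\bibitem{Haxell}
P.~E. Haxell.
\newblock A condition for matchability in hypergraphs.
\newblock {\em Graphs Combin.}, 11:245--248, 1995.

\bibitem{Kawarabayashi}
K.~Kawarabayashi.
\newblock Totally odd subdivisions and parity subdivisions: structures and coloring.
\newblock In {\em Proceedings of the 24th ACM--SIAM Symposium on Discrete Algorithms}, 2013.

\bibitem{KS}
J.~Koml\'os and E.~Szemer\'edi.
\newblock Topological cliques in graphs II.
\newblock {\em Combin. Probab. Comput.}, 5:79--90, 1996.

\bibitem{Kostochka}
A.~V. Kostochka.
\newblock Lower bound of the Hadwiger number of graphs by their average degree.
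\newblock {\em Combinatorica}, 4:307--316, 1984.

\bibitem{KrS}
M.~Krivelevich and B.~Sudakov.
\newblock Minors in expanding graphs.
\newblock {\em Geom. Funct. Anal.}, 19:294--331, 2009.

\bibitem{KL}
O.~Kwon and X.~Lian.
\newblock On a variant of dichromatic number for digraphs with prescribed sets of arcs.
\newblock arXiv:2307.05897, 2023.

\bibitem{Mader}
W.~Mader.
\newblock Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte.
\newblock {\em Abh. Math. Sem. Univ. Hamburg}, 37:86--97, 1972.

\bibitem{OOW}
P.~Ossona de Mendez, S.~Oum, and D.~R. Wood.
\newblock Defective colouring of graphs excluding a subgraph or minor.
\newblock {\em Combinatorica}, 39:377--410, 2019.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
\newblock Graph minors. XIII. The disjoint paths problem.
\newblock {\em J. Combin. Theory Ser. B}, 63:65--110, 1995.

\bibitem{Steiner}
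R.~Steiner.
\newblock Subdivisions with congruence constraints in digraphs of large chromatic number.
\newblock arXiv:2208.06358, 2022.

\bibitem{TW}
R.~Thomas and P.~Wollan.
\newblock An improved linear edge bound for graph linkages.
\newblock {\em European J. Combin.}, 26:309--324, 2005.

\bibitem{Thomason}
A.~Thomason.
\newblock An extremal function for contractions of graphs.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 95:261--265, 1984.

\bibitem{Thomassen1983}
C.~Thomassen.
\newblock Graph decomposition with applications to subdivisions and path systems modulo $k$.
\newblock {\em J. Graph Theory}, 7:261--271, 1983.

\bibitem{Thomassen2001}
C.~Thomassen.
\newblock Totally odd $K_4$-subdivisions in 4-chromatic graphs.
\newblock {\em Combinatorica}, 21:417--443, 2001.

\bibitem{Weissauer}
D.~Wei{\ss}auer.
\newblock On the block number of graphs.
\newblock {\em SIAM J. Discrete Math.}, 33:346--357, 2019.

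\bibitem{Wood}
D.~R. Wood.
\newblock On tree-partition-width.
\newblock {\em European J. Combin.}, 30:1245--1253, 2009.

\bibitem{Zang}
W.~Zang.
\newblock Proof of Toft's conjecture: every graph containing no fully odd $K_4$ is 3-colorable.
\newblock {\em J. Comb. Optim.}, 2:117--188, 1998.

\end{thebibliography}
\end{document}
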